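\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{itheo}{Theorem}
\newtheorem{icoro}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{notation}[theo]{Notation}
\newtheorem*{idefn}{Definition}
\newtheorem*{iexample}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\OO}{\mathrm O}
\newcommand{\cO}{\mathcal O}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{$K3$ surfaces, two cyclic groups and cyclotomic isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex projective $K3$ surface. Its automorphism group acts on the transcendental lattice $T_X$ through a cyclic group of order $m_X$, and the automorphisms fixing the Picard lattice form a cyclic group of order $n_X$. Which triples $(m_X,n_X,{\rm rank}\,T_X)$ occur? We give the complete list. In particular, $m_X$ takes every value $m$ with $\varphi(m)\leqslant 20$, except $33$. We also find exactly when there is an even unimodular lattice of given signature having an isometry with a prescribed cyclotomic part of prescribed signature. This answers questions of Huybrechts and of Bayer-Fluckiger.
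\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective $K3$ surface, with Picard lattice $S_X$ and transcendental lattice $T_X$. The image $M_X$ of ${\rm Aut}(X)$ in $\OO(T_X)$ is a finite cyclic group, and the kernel $N_X$ of ${\rm Aut}(X)\to\OO(S_X)$ embeds in $M_X$. We write $m_X$ and $n_X$ for the orders of these two groups, and $\tau_X$ for the rank of $T_X$.

Let $C=\Phi_m^r$ be a power of a cyclotomic polynomial, with $m\geqslant 3$. Bayer-Fluckiger proved that if $\deg(C)\leqslant 20$, then $C$ is the characteristic polynomial of some element of some $M_X$ (\cite{B}, Proposition 1). It follows that every even $m$ with $\varphi(m)\leqslant 20$ is a value of $m_X$. The problem of finding the values of $m_X$ and $n_X$ goes back to Huybrechts (\cite{H}, Chapter 15). The odd values of $m_X$, the pairs $(m_X,n_X)$ and the triples $(m_X,n_X,\tau_X)$ are left open in \cite{B} (Questions 1, 2 and 13.14). Our first result determines all of them.

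\begin{itheo}
There exists a projective $K3$ surface $X$ with $(m_X,n_X,\tau_X)=(m,n,\tau)$ if and only if one of the following holds.

{\rm (i)} We have $n=1$, $\varphi(m)$ divides $\tau$, and
\begin{itemize}
\item $2\leqslant\tau\leqslant 10$ and $m$ is even, or
\item $11\leqslant \tau\leqslant 19$, or
\item $\tau=20$ and $m$ divides $50$, or
\item $\tau=21$ and $m=1$.
\end{itemize}

{\rm (ii)} We have $n>1$, and the triple is in Table \ref{main}.
\end{itheo}

\begin{table}[ht]
\small
\[
\begin{array}{c|l}
n & m\ (\text{values of }\tau)\\ \hline
2 & 2\,(3,4,\dots,21);\ \ 4\,(2,4,\dots,18);\ \ 6\,(4,8,12,16);\ \ 8\,(4,8,12,16);\\
  & 10\,(8,16);\ \ 12\,(4,8,12);\ \ 14\,(12);\ \ 16\,(8);\ \ 24\,(8)\\
4 & 4\,(4,8,12,16,20);\ \ 8\,(4,8,12,16,20);\ \ 12\,(8,12,16);\\
  & 16\,(8);\ \ 20\,(8,16);\ \ 28\,(12)\\
8 & 8\,(8,16);\ \ 16\,(8,16);\ \ 24\,(8,16);\ \ 32\,(16);\ \ 40\,(16)\\
16 & 16\,(16);\ \ 32\,(16);\ \ 48\,(16)\\ \hline
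3 & 3\,(18,20);\ \ 6\,(2,4,\dots,18);\ \ 9\,(18);\ \ 12\,(8,12,16);\\
  & 18\,(6,12);\ \ 30\,(8,16);\ \ 36\,(12)\\
9 & 9\,(18);\ \ 18\,(6,12,18);\ \ 27\,(18)\\
5 & 10\,(4,8,12,16,20);\ \ 30\,(8,16)\\
7 & 7\,(18);\ \ 14\,(6,12,18);\ \ 42\,(12)\\
11 & 11\,(20);\ \ 22\,(10)\\
13,17,19,25,27 & 2n\,(\varphi(n))\\ \hline
6,12 & n\,(4,12,20)\\
14,18,28,36,42 & n\,(12)\\
22,44,66 & n\,(20)
\end{array}
\]
\caption{The triples with $n>1$.}\label{main}
\end{table}

This gives the following sharp form of \cite{B}, Proposition 1.

\begin{icoro}
Let $C=\Phi_m^r$ with $m\geqslant 3$ and $\deg(C)\leqslant 20$. Then $C$ is the characteristic polynomial of a generator of $M_X$, for some $X$, if and only if either $m$ is even, or $\deg(C)\geqslant 12$ and $m\neq 33$.
\end{icoro}

\begin{icoro}
The values of $m_X$ are the integers $m\neq 33$ with $\varphi(m)\leqslant 20$. The pair $(m_X,n_X)$ takes exactly $92$ values: the $55$ pairs of Table \ref{main}, and the $37$ pairs $(m,1)$ with $\varphi(m)\leqslant 20$ and $m\neq 11,33,44,66$.
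\end{icoro}

The group $N_X$ was studied by Vorontsov \cite{V}, Kondo \cite{Ko}, Sch\"utt \cite{Sch} and Taki \cite{Tk}, and then in \cite{B} and \cite{Mu}. For \emph{finite} groups of automorphisms, see Machida and Oguiso \cite{MO}, Brandhorst \cite{Br}, and the computer-aided classification of Brandhorst and Hofmann \cite{BH}. Many of the surfaces behind Table \ref{main} appear in these papers. Garbagnati and Sarti \cite{GS} found families in which a non-symplectic group of order $7$ or $11$ does not extend to a cyclic group of twice that order; the case of order $11$ is also due to Oguiso and Zhang \cite{OZ}. These families correspond to our triples $(7,7,18)$ and $(11,11,20)$. Theorem 1 concerns the whole automorphism group, so elements of infinite order have to be taken into account. We do this with spinor norms, following the method of Miranda and Morrison \cite{MM}.

\medskip

Our second result concerns the arithmetic problem underlying \cite{B}, Proposition 1. Let $C=\Phi_m^r$ be of any degree. Let $R,S\geqslant 0$ satisfy $R\equiv S \pmod 8$ and $R+S>\deg(C)$. Let $c$ be an even integer with $0\leqslant c\leqslant\deg(C)$ such that
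\[
a=R-c\geqslant 0,\qquad b=S-\deg(C)+c\geqslant 0 .
\]

\begin{idefn}[\cite{B}]
\emph{Property} (P 1) asks for an even unimodular lattice of signature $(R,S)$ with an isometry $t$, such that $C$ divides the characteristic polynomial of $t$ and ${\rm Ker}(C(t))$ is a non-degenerate lattice of signature $(c,\deg(C)-c)$. \emph{Property} (P 1$'$) asks in addition that $t$ be of finite order.
\end{idefn}

Call an integer $d\geqslant 3$ \emph{ramified} if $d=p^k$ or $2p^k$ for a prime $p$, and \emph{unramified} otherwise. Thus $d$ is unramified if and only if $\Phi_d(1)=\Phi_d(-1)=1$, and then $4$ divides $\varphi(d)$. Both properties hold if $m$ is ramified, and also if $a\equiv b\pmod 8$ (\cite{B}, Theorem 6.1 and Corollary 6.2; the first of these contains Theorem 1 of that paper). Question 3 of \cite{B} asks whether (P 1) holds whenever $R,S>0$. We settle all the remaining cases.

Let $d$ be unramified. An integer $d'\neq d$ is \emph{linked} to $d$ if, for some prime $p$, the integers $d$ and $d'$ have the same prime-to-$p$ part $d^{(p)}$, and $-1$ is a power of $p$ modulo $d^{(p)}$. Note that $d^{(p)}\geqslant 3$. We write $d\to d'$ if moreover $d'=d^{(p)}$. A positive integer $d$ is \emph{terminal} unless it is unramified and $8$ divides $\varphi(d)$. Set $\psi(d)=\varphi(d)+2$ if $d$ is ramified, and $\psi(d)=\varphi(d)$ if $d$ is unramified. For unramified $m$, set
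\begin{align*}
\nu(m)&=\min\{\psi(d_1)+\dots+\psi(d_j)\mid m\to d_1\to\dots\to d_j,\ j\geqslant 1,\ d_j\text{ terminal}\},\\
\nu'(m)&=\min\{\psi(d)\mid d\text{ is linked to }m\},
\end{align*}
with $\min\varnothing=\infty$.

\begin{itheo}
Suppose that $m$ is unramified and that $a-b\equiv 4\pmod 8$.

{\rm (i)} Property {\rm (P 1)} holds if and only if $ab>0$ or $a+b\geqslant\nu(m)$.

{\rm (ii)} If $\min(a,b)\leqslant 1$, then {\rm (P 1$'$)} holds if and only if $a+b\geqslant \nu(m)$.

{\rm (iii)} If $\min(a,b)\geqslant 2$, then {\rm (P 1$'$)} holds if and only if $a+b\geqslant \nu'(m)$.
\end{itheo}

\begin{iexample}
We have $\nu(12)=4$, $\nu(20)=6$, $\nu(60)=\infty$ and $\nu'(60)=\varphi(60\cdot 59)=928$. Take $c=2$. Then (P 1) fails for $\Phi_{20}$ in signature $(2,10)$, and for $\Phi_{60}$ in signature $(2,18+8k)$ for every $k\geqslant 0$. (The case $k=0$ can also be read off from \cite{B}, \S 12.) Hence Question 3 has a negative answer, even in arbitrarily large rank.
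\end{iexample}

When the whole characteristic polynomial is prescribed, the existence problem for semisimple isometries is solved by the local-global theory of Bayer-Fluckiger and Taelman \cite{BT}, Bayer-Fluckiger \cite{B22} and Takada \cite{T}. Our linking relation is the cyclotomic case of the relation defined by the sets $\Pi_{f,g}$ of \cite{B22}. The constructions use ideal lattices and gluing, as in \cite{B99} and \cite{Mc}.

\medskip

Sections \ref{K3}, \ref{isometries} and \ref{cyclotomic} collect the tools. Theorem 2 is proved in \S\ref{P1}. The proof of Theorem 1 does not depend on it, and occupies \S\ref{necessary} and \S\ref{constructions} for $n>1$, and \S\ref{n=1} for $n=1$. The corollaries are deduced in \S\ref{end}. No machine computation is used.

\section{$K3$ surfaces and discriminant forms}\label{K3}

Lattices are non-degenerate. Let $L$ be an even lattice of signature $(a,b)$. We set $\ind(L)=a-b$ and $L_p=L\otimes\Z_p$, and we write $L(k)$ for $L$ with the form multiplied by $k$. The hyperbolic plane is denoted by $U$. The group $\Delta(L)=L^\sharp/L$ carries a bilinear form $(x,y)\in\Q/\Z$ and a quadratic form $q(x)\in\Q/2\Z$. Its minimal number of generators is $\ell(L)$. We say that $L$ is \emph{$p$-elementary} if $p\Delta(L)=0$.

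If $A$ is a finite quadratic form, then $-A$ is the opposite form, and
\[
\gamma(A)=|A|^{-1/2}\sum_{x\in A}\exp(\pi i q(x)).
\]
Milgram's formula states that $\gamma(\Delta(L))=\exp(\pi i\ind(L)/4)$; see \cite{MH}, Appendix 4.

\begin{theo}[Nikulin \cite{N}]\label{Nikulin}\

{\rm (i)} Even overlattices of $L$ correspond to isotropic subgroups $H$ of $\Delta(L)$, and have discriminant form $H^\perp/H$. Two even lattices $S,T$ are orthogonal complements in an even unimodular lattice if and only if $\Delta(S)\simeq-\Delta(T)$. A pair of isometries of $S$ and $T$ extends to this lattice if and only if they agree on the discriminant groups.

{\rm (ii)} Let $a,b\geqslant 0$. If $\gamma(A)=\exp(\pi i(a-b)/4)$ and $A$ is generated by fewer than $a+b$ elements, then $A$ is the discriminant form of an even lattice of signature $(a,b)$.

{\rm (iii)} Every even lattice of signature $(a,b)$ with $a\leqslant 3$ and $a+b\leqslant 11$ embeds primitively in the even unimodular lattice $\Lambda$ of signature $(3,19)$.

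{\rm (iv)} Let $L$ be even and indefinite. If ${\rm rank}(L)\geqslant\ell(L)+2$, or if $L$ is $2$-elementary, then $\OO(L)\to\OO(\Delta(L))$ is onto.

{\rm (v)} The discriminant form of an even $2$-elementary lattice is determined by $\ell$, by the index modulo $8$, and by $\delta$, where $\delta=0$ if $q$ takes integer values and $\delta=1$ otherwise.
\end{theo}

These statements are, in order, \S\S 1.4--1.6, Corollary 1.10.2, Theorem 1.12.4, Theorems 1.14.2 and 3.6.3, and Theorem 3.6.2 of \cite{N}.

\begin{notation}
Let $S$ be an even \emph{hyperbolic} lattice, that is, of signature $(1,\rho-1)$. Let $\OO^+(S)$ be the group of isometries preserving each component of the cone of vectors of positive square. We denote by $G(S)$ its image in $\OO(\Delta(S))$.

A \emph{$\Phi_w$-lattice} is an even lattice $T$ with an isometry $g$ of minimal polynomial $\Phi_w$. It is a projective $\Z[\zeta_w]$-module.
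\end{notation}

Let $X$ be a projective $K3$ surface, and let $W_X$ be the group of Hodge isometries of $T_X$. This group is finite cyclic and acts faithfully on $H^{2,0}(X)$. Its order $w_X$ is even, and a generator makes $T_X$ into a $\Phi_{w_X}$-lattice (\cite{H}, \S 3.3). In particular, $\varphi(m_X)$ divides $\tau_X$. We identify the groups $\Delta(S_X)$ and $\Delta(T_X)$. The next two lemmas are standard.

\begin{lemma}\label{Torelli}
An element of $W_X$ lies in $M_X$ if and only if its action on $\Delta(T_X)$ lies in $G(S_X)$. It lies in $N_X$ if and only if this action is trivial.
\end{lemma}

\begin{proof}
The conditions are clearly necessary. Suppose that $g\in W_X$ and $h\in\OO^+(S_X)$ agree on the discriminant group. The Weyl group acts trivially on this group, so we may assume that $h$ preserves the ample cone. By the Torelli theorem, $(h,g)$ comes from an automorphism. If $g$ acts trivially on $\Delta(T_X)$, we can take $h=1$.
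\end{proof}

\begin{lemma}\label{period}
Let $w$ be even, and let $(T,g)$ be a $\Phi_w$-lattice of signature $(2,\tau-2)$, primitively embedded in $\Lambda$. If $(w,\tau)\neq(2,2)$, then there is a projective $K3$ surface $X$ with $T_X=T$, $S_X=T^\perp$ and $W_X=\langle g\rangle$.
\end{lemma}

\begin{proof}
Let $V\subset T\otimes\CC$ be an eigenspace of $g$ on which $(\omega,\overline\omega)$ takes a positive value. If $w\geqslant 4$, then $V$ is totally isotropic. If $w=2$, then $V=T\otimes \CC$ has dimension at least $3$. In both cases, the vectors $\omega\in V$ with $(\omega,\omega)=0$ and $(\omega,\overline\omega)>0$ form a non-empty open subset of an irreducible variety that spans $V$. Choose such an $\omega$ outside all proper subspaces of $V$ defined over $\overline\Q$, and let $X$ be a $K3$ surface with period $\omega$.

The Galois conjugates of $V$ span $T\otimes\CC$, so no non-zero vector of $T$ is orthogonal to $\omega$. Hence $S_X=T^\perp$, the surface is projective, and $T_X=T$. An element of $W_X$ has $\omega$ as an eigenvector, and therefore acts on $V$ by a scalar. This scalar is a root of unity in $\Q(\zeta_w)$, hence a power of $\zeta_w$.
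\end{proof}

\begin{coro}\label{restriction}
Suppose that $X$ realizes the triple $(m,n,\tau)$, with $\tau>2$. If $w'$ is an even divisor of $w_X$, then $(\gcd(m,w'),\gcd(n,w'),\tau)$ also occurs.
\end{coro}

\begin{proof}
Apply Lemmas \ref{period} and \ref{Torelli} to an element of order $w'$ of $W_X$.
\end{proof}

\section{Isometries of hyperbolic lattices}\label{isometries}

We normalize the spinor norm $\theta$ by $\theta(\sigma_v)=-(v,v)/2$, where $\sigma_v$ is the reflection in $v$. For a hyperbolic lattice $S$, the group $\OO^+(S)$ is then defined by $\theta>0$. We use the following classical facts.

\begin{lemma}\label{spinor}
{\rm (i)} Let $g$ be an isometry of a quadratic space $V$ over $\Q$ or $\Q_p$, whose characteristic polynomial $F$ satisfies $F(1)F(-1)\neq 0$. Then, modulo squares, $\det(V)=F(1)F(-1)$ and $\theta(g)=F(-1)$.

{\rm (ii)} If an isometry of an even $\Z_p$-lattice acts trivially on the discriminant group, then its spinor norm has even valuation.

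{\rm (iii)} In {\rm (i)}, if $g$ preserves an even unimodular $\Z_p$-lattice, then $F(1)$ and $F(-1)$ have even valuation.
\end{lemma}

\begin{proof}
(i) The form $((g-g^{-1})x,y)$ is alternating, so its determinant is a square. The second formula is due to Zassenhaus \cite{Z}.

(ii) For unimodular lattices see \cite{Kn}, Chapter IV, \S 6, or \cite{BT}. In general, glue $L$ to $L(-1)$ and extend the isometry by the identity.

(iii) Apply (i) and (ii) to $g$ and $-g$. This is the condition of Gross and McMullen \cite{GM}.
\end{proof}

The next lemma is the basic principle of \cite{MM}.

\begin{lemma}\label{approximation}
Let $S$ be an even indefinite lattice of rank at least $3$, and let $\alpha\in\OO(\Delta(S))$, $\epsilon=\pm1$ and $z\in\Q^\times$. Suppose that, for every prime $p$, the $p$-part of $\alpha$ is induced by some $h_p\in\OO(S_p)$ of determinant $\epsilon$ and spinor norm $z$. Then $\alpha$ is induced by an isometry of $S$ of spinor norm $z$.
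\end{lemma}

\begin{proof}
There is $h\in\OO(S\otimes\Q)$ of determinant $\epsilon$ and spinor norm $z$ (\cite{OM}, 101:8). The elements $h^{-1}h_p$ lie in the local spinor kernels. Let $\Sigma$ be the finite set of primes $p$ such that $p$ divides $\det(S)$ or $h(S_p)\neq S_p$. By strong approximation (\cite{OM}, 104:4), the spinor kernel of $S\otimes \Q$ contains an element $h'$ that is as close as we wish to $h^{-1}h_p$ for $p\in\Sigma$, and preserves $S_p$ for $p\notin\Sigma$. The required isometry is $hh'$.
\end{proof}

\begin{prop}\label{lifting}
Let $S$ be an even hyperbolic lattice of rank $\rho$.

{\rm (i)} If $\ell(S)\leqslant\rho-2$, or if $S$ is $2$-elementary, then $G(S)=\OO(\Delta(S))$.

{\rm (ii)} Suppose that $\rho\geqslant 3$, and let $\alpha\in\OO(\Delta(S))$. If the $p$-part of $\alpha$ lifts to $\OO(S_p)$ for every $p$, then $\alpha^2\in G(S)$. Such a lift exists whenever $p$ is odd and $p\Delta(S_p)=0$.

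{\rm (iii)} If $S_p(1/p)$ is unimodular for some prime $p\equiv 3\pmod 4$, then $-1\notin G(S)$.

{\rm (iv)} Suppose that $S$ is $p$-elementary with $p\equiv 3\pmod 4$, and that $\ell(S)=\rho-1$. Then $-1\notin G(S)$ if $\rho=4$, and $-1\in G(S)$ if $\rho=8$.
\end{prop}

\begin{proof}
Call an isometry \emph{stable} if it acts trivially on the discriminant group. Since $-{\rm id}\notin\OO^+(S)$, we have $-1\in G(S)$ if and only if $S$ has a stable isometry with $\theta<0$. By Lemma \ref{spinor} (ii), this means $\theta=-1$. The reflection in a vector of square $2$ is stable, and has $\det=\theta=-1$. Hence Lemma \ref{approximation} gives:
\begin{equation}\label{two}
\text{if $\rho\geqslant 3$ and every $S_p$ represents $2$, then $-1\in G(S)$.}
\end{equation}
Note that $S_p$ represents $2$ as soon as it has a unimodular summand of rank at least $2$.

(i) By Theorem \ref{Nikulin} (iv), it suffices to show that $-1\in G(S)$. This is trivial if $2\Delta(S)=0$. Otherwise $\rho\geqslant 3$, and \eqref{two} applies.

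(ii) Apply Lemma \ref{approximation} to the squares of the lifts, with $\epsilon=z=1$. If $p$ is odd and $p\Delta(S_p)=0$, then $S_p=S'\oplus S''(p)$ with $S'$ and $S''$ unimodular. The group $\OO(\Delta(S_p))=\OO(S''/pS'')$ is generated by reflections, and these lift.

(iii) A stable isometry of $S_p$ is the identity modulo $p$. It therefore lies in a pro-$p$ subgroup of $\OO(S_p)$, and is a square. So its spinor norm is a square in $\Q_p$, whereas $-1$ is not.

(iv) Write $S_p=\Z_pv\oplus S''(p)$, with $(v,v)=2u$ and $u$ a unit. The lattice $S^\sharp(p)$ is even. Its discriminant group has order $p$ and is generated by $v/p$, of square $2u/p$. Milgram's formula gives
\[
\Big(\frac up\Big)\,i=\exp(\pi i(2-\rho)/4).
\]
If $\rho=8$, then $u$ is a square, and \eqref{two} applies. If $\rho=4$, then $\theta(\sigma_v)=-u$ is a square. A stable isometry of $S_p$ acts trivially on $pS_p^\sharp/pS_p$, and by $\pm1$ on the line $S_p/pS_p^\sharp$. Up to a factor $\sigma_v$, it is thus unipotent modulo $p$. We conclude as in (iii).
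\end{proof}

\section{Cyclotomic lattices}\label{cyclotomic}

The two lemmas of this section are variants of known results on equivariant Witt groups and ideal lattices; see \cite{BT}, \cite{B99} and \cite{B24}. We prove them in the form that we need.

A finite quadratic form $A$ with an isometry $g$ is a $\Z[x]$-module, with $x$ acting as $g$. Its composition factors are fields $\F_p[x]/(h)$. Such a factor is \emph{self-dual} if the set of roots of $h$ is stable under inversion. The other factors occur in dual pairs. Let $s(A)$ be the number of self-dual composition factors.

A \emph{block} is a self-dual factor with $h\neq x\pm1$. It \emph{belongs to $d$} if $h$ divides $\Phi_d$ modulo $p$. The roots of $\Phi_d$ modulo $p$ have order $d^{(p)}$. So an irreducible factor of $\Phi_d$ modulo $p$ is self-dual if and only if $-1$ is a power of $p$ modulo $d^{(p)}$. Consequently, an integer $d'\neq d$ is linked to an unramified $d$ if and only if some block belongs to both $d$ and $d'$.

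\begin{lemma}\label{Gauss}
{\rm (i)} A block $\kappa$ carries a unique non-degenerate invariant quadratic form, up to isomorphism. In particular $\kappa\simeq-\kappa$.

{\rm (ii)} If $g^2-1$ is bijective on $A$, then $\gamma(A)=(-1)^{s(A)}$.
\end{lemma}

\begin{proof}
If $1-g$ is bijective, then expanding $q(z-gz)$ gives
\begin{equation}\label{qb}
q(y)=2\,(y,(1-g)^{-1}y)\quad\text{in }\Q/2\Z .
\end{equation}

(i) The map $x\mapsto x^{-1}$ defines a non-trivial involution of the field $\kappa$; let $\kappa_0$ be its fixed field. The invariant non-degenerate symmetric forms are $(y,z)=\frac1p{\rm Tr}_{\kappa/\F_p}(\beta y\overline z)$ with $\beta\in\kappa_0^\times$. By \eqref{qb}, we then have $q(y)=\frac2p{\rm Tr}_{\kappa_0/\F_p}(\beta y\overline y)$. The norm $\kappa^\times\to\kappa_0^\times$ is onto, which gives uniqueness.

(ii) The fibres of this norm have $|\kappa_0|+1$ elements. Hence the Gauss sum of a block is $1-(|\kappa_0|+1)$, and $\gamma(\kappa)=-1$. Now let $H$ be a simple submodule of $A$. If $H$ is non-degenerate, then it is a block and splits off. Otherwise the bilinear form vanishes on $H$, and so does $q$ by \eqref{qb}. In this case, replacing $A$ by $H^\perp/H$ changes neither $\gamma$ nor the parity of $s$, because $A/H^\perp$ is dual to $H$. We conclude by induction.
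\end{proof}

By (i), two copies of a block that are orthogonal summands of a discriminant form can be cancelled by passing to an invariant even overlattice.

Let $d\geqslant 3$, $E=\Q(\zeta_d)$ and $\cO=\Z[\zeta_d]$, and let $E_0$ be the maximal real subfield of $E$. If $d$ is unramified, then no finite prime ramifies in $E/E_0$. If $d$ is ramified, then exactly one prime $\mathfrak P$ of $\cO$ does, and $\zeta_d\equiv\pm1$ modulo $\mathfrak P$. A block belonging to $d$ is the residue field of a prime of $\cO$ that is inert in $E/E_0$.

\begin{lemma}\label{rank one}
Let $\mathfrak b=\overline{\mathfrak b}$ be a non-zero ideal of $\cO$, and let $0\leqslant 2j\leqslant\varphi(d)$. In each of the following cases, there is a $\Phi_d$-lattice of signature $(2j,\varphi(d)-2j)$ with discriminant module $\cO/\mathfrak b$.

{\rm (i)} $d$ is unramified, and $4j-\varphi(d)\equiv 4s(\cO/\mathfrak b)\pmod 8$.

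{\rm (ii)} $d=p^k$ or $2p^k$ with $p$ odd, and $v_{\mathfrak P}(\mathfrak b)$ is odd.

{\rm (iii)} $d=2^k$, and $v_{\mathfrak P}(\mathfrak b)$ is even and positive.
\end{lemma}

\begin{proof}
Let $\mathfrak D$ be the different of $E$. We look for a fractional ideal $\mathfrak c$ and an element $\beta\in E_0^\times$, positive at exactly $j$ real places, such that $\beta\mathfrak c\overline{\mathfrak c}\mathfrak D=\mathfrak b$. Then $\mathfrak c$, with the form ${\rm Tr}_{E/\Q}(\beta y\overline z)$, is an integral lattice with the required signature and discriminant module.

This lattice is even. Indeed, for a suitable sign, $(1\pm\zeta_d)^{-1}\mathfrak c$ is still integral: the element $1\pm\zeta_d$ is a unit in cases (i) and (ii), and generates $\mathfrak P$ in case (iii). And if $y$ lies in an invariant integral lattice, then $(1\pm\zeta_d)y$ has even square.

Given $\beta$, the ideal $\mathfrak c$ exists if and only if $\beta^{-1}\mathfrak b\mathfrak D^{-1}$ has even valuation at every prime that is inert or ramified in $E/E_0$. At $\mathfrak P$ this is automatic, since $v_{\mathfrak P}(\mathfrak D)=p^{k-1}(k(p-1)-1)$ is odd in case (ii) and even in case (iii). The other conditions prescribe the norm residue symbols of $\beta$ for $E/E_0$ at the real and the inert places. The only obstruction to prescribing such symbols is the product formula (\cite{OM}, 71:18 and 71:19).

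In cases (ii) and (iii), the symbol at the ramified place is free, so $\beta$ exists. In case (i), the product formula says that $j+s(\cO/\mathfrak b)$ has a certain parity, depending only on $d$. The congruence in (i) also fixes the parity of $j+s(\cO/\mathfrak b)$. It is necessary, by Lemma \ref{Gauss} and Milgram's formula. Hence the two conditions coincide.
\end{proof}

\section{Cyclotomic polynomials and property (P 1)}\label{P1}

In this section we prove Theorem 2. Thus $m$ is unramified, and $a-b\equiv 2c-\deg(C)\equiv 4\pmod 8$. Changing the sign of the form if necessary, we assume that $a\leqslant b$.

\begin{prop}\label{lower}
Let $(L,t)$ be as in property {\rm (P 1)}, and suppose that $t$ has finite order on the orthogonal complement $K$ of $T={\rm Ker}(C(t))$. Then $a+b\geqslant\nu'(m)$. If $a\leqslant 1$, then $a+b\geqslant\nu(m)$.
\end{prop}

\begin{proof}
Let $K_d$ be the kernel of $\Phi_d(t)$ in $K$, and let $D$ be the set of $d$ with $K_d\neq0$. Note that $m\notin D$.

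Let $D'\subset D$ be a set of unramified integers $d$ with $\ind(K_d)\equiv0\pmod 8$. Let $L'$ be the primitive closure of $T\oplus\bigoplus_{d\in D'}K_d$. Then $t^2-1$ is bijective on $L'$, and $\ind(L')\equiv4\pmod 8$. By Lemma \ref{Gauss}, some composition factor of $\Delta(L')$ is a block. It is also a composition factor of $\Delta(L'^\perp)$. Hence some element of $D\setminus D'$ is linked to an element of $D'\cup\{m\}$.

We apply this in two ways. For the first assertion, take $D'=\varnothing$. For the second, note that $K_d$ is negative definite for all $d\geqslant 3$, since the positive part of its signature is even. Take for $D'$ the set of non-terminal elements of $D$ that can be reached from $m$ by successive links through non-terminal elements of $D$.

In both cases we obtain distinct integers $m=e_0,e_1,\dots,e_j$, with $e_1,\dots,e_j\in D$, such that $e_0,\dots,e_{j-1}$ are unramified and $e_i$ is linked to $e_{i-1}$ through a prime $p_i$. In the first case $j=1$, and in the second $e_j$ is terminal.

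We have $a+b\geqslant\sum_{i\geqslant1}\varphi(e_i)$, and both sides are even. Suppose that $e_j$ is ramified and that equality holds. Then the characteristic polynomial $C\prod_{i\geqslant 1}\Phi_{e_i}$ of $t$ takes a prime value at $1$ or at $-1$, contradicting Lemma \ref{spinor} (iii). Therefore
\[
a+b\geqslant\psi(e_1)+\dots+\psi(e_j).
\]
This proves the first assertion. For the second, we show that this sum is at least $\nu(m)$. We use two immediate facts: a divisor of a terminal integer is terminal, and $\psi(d)\leqslant\psi(e)$ if $d\geqslant 3$ divides $e$.

Let $m_i$ be the largest divisor of $m$ prime to $p_1\cdots p_i$. Then $m_i$ divides $e_i^{(p_i)}$, so $-1$ is a power of $p_i$ modulo $m_i$. Moreover $m_j$ is terminal. Suppose that $m_j\neq m$. Keep only the $m_i$ with $m_i\neq m_{i-1}$, and stop at the first terminal one. This gives a sequence as in the definition of $\nu(m)$, and $\psi(m_i)\leqslant\psi(e_i)$ for each of its terms.

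Suppose that $m_j=m$. Then $m$ divides $e_j$, and $\varphi(m)\equiv4\pmod 8$. So $m$ is $4p^k$, $p^kp'^l$ or $2p^kp'^l$, with primes $p,p'\equiv3\pmod4$. In the first case $m\to4$. In the other two, by quadratic reciprocity, we may assume that $p'$ is not a square modulo $p$. Then $p'$ has even order in the cyclic group $(\Z/p^k)^\times$, so $m\to m/p'^l$. Thus $m\to d$ for some ramified $d$, and $\nu(m)\leqslant\psi(d)\leqslant\psi(e_j)$.
\end{proof}

\begin{lemma}\label{T}
If a block $\kappa$ belongs to $m$, then there is a $\Phi_m$-lattice of signature $(c,\deg(C)-c)$ with discriminant module $\kappa$.
\end{lemma}

\begin{proof}
By Lemma \ref{rank one} (i), each signature $(2j,\varphi(m)-2j)$ is realized with discriminant module $0$ or $\kappa$. Take a sum of $r$ such lattices having the required signature, and cancel the copies of $\kappa$ in pairs. One copy remains, because the index is $4$ modulo $8$.
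\end{proof}

\begin{lemma}\label{K}
Let $\kappa$ be a block belonging to $d$. Let $0\leqslant a\leqslant b$ be any integers with $a-b\equiv4\pmod8$ and $a+b\geqslant\psi(d)$. Suppose that $d$ is terminal or that $a\geqslant2$. Then there is an even lattice of signature $(a,b)$ with an isometry of finite order, such that the discriminant module is $\kappa$ and every eigenvalue has order $1$, $2$ or $d$.
\end{lemma}

\begin{proof}
Suppose that $d$ is unramified, and set $y=(a+b-\varphi(d))/2$. If $y\leqslant a$, set $(a',b')=(a-y,b-y)$. Otherwise $b>\varphi(d)$. In that case we set $(a',b')=(0,\varphi(d))$ if $d$ is terminal, and $(a',b')=(2,\varphi(d)-2)$ if not. In all cases $a'\leqslant a$ and $b'\leqslant b$ are even, $a'+b'=\varphi(d)$, and $a'-b'\equiv4\pmod8$. Take the lattice of signature $(a',b')$ given by Lemma \ref{rank one} (i), and add an even unimodular lattice with the identity.

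Suppose that $d$ is ramified. Since $a+b\geqslant\varphi(d)+2$, we can write $(a,b)=(a',b')+(a'',b'')$ with non-negative entries, where $a',b'$ are even and $a'+b'=\varphi(d)$. Then $a''+b''$ is even and at least $2$. Set $B=\cO/\mathfrak P^2$ if $d$ is a power of $2$, and $B=\cO/\mathfrak P$ otherwise. Lemma \ref{rank one} gives a $\Phi_d$-lattice $K'$ of signature $(a',b')$ with $\Delta(K')=\kappa\oplus B$. As $\gamma(\kappa)=-1$, we have $\gamma(-B)=\exp(\pi i(a''-b'')/4)$. It suffices to find an even lattice $K''$ of signature $(a'',b'')$, with an isometry of order at most $2$, such that $\Delta(K'')\simeq-B$ equivariantly. We then glue $K''$ to $K'$.

If $d$ is not a power of $2$, then $K''$ is given by Theorem \ref{Nikulin} (ii), with the isometry $\pm1$.

If $d$ is a power of $2$, let $K''$ be the even sublattice of $\langle1\rangle^{a''}\oplus\langle-1\rangle^{b''}$, with the isometry that changes the sign of one coordinate. Both $\Delta(K'')$ and $-B$ are forms on $(\Z/2)^2$ with an isometry exchanging two elements $y_1,y_2$, and they have the same $\gamma$. For such a form, $q(y_1)$ lies in $\frac12\Z$, $q(y_1+y_2)$ lies in $\Z$, and
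\[
2\gamma=1+\exp(\pi iq(y_1+y_2))+2\exp(\pi iq(y_1)).
\]
Since $|\gamma|=1$, this forces $q(y_1+y_2)=1$ and $\exp(\pi iq(y_1))=\gamma$. Hence the two forms are equivariantly isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Isometries of definite lattices have finite order. So the conditions in (i), (ii) and (iii) are necessary, by Proposition \ref{lower}. We show that they are sufficient.

(iii) Let $d$ be linked to $m$, with $\psi(d)\leqslant a+b$, and let $\kappa$ be a block belonging to $m$ and $d$. Glue the lattices of Lemmas \ref{T} and \ref{K}.

(ii) Let $m=d_0\to d_1\to\dots\to d_j$ realize $\nu(m)$. By minimality, $d_1,\dots,d_{j-1}$ are not terminal. For $1\leqslant i\leqslant j$, choose a block $\kappa_i$ belonging to $d_{i-1}$ and $d_i$; these blocks have distinct characteristics. Consider the following lattices:
\begin{itemize}
\item the lattice of Lemma \ref{T}, with discriminant module $\kappa_1$;
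\item for $0<i<j$, a negative definite $\Phi_{d_i}$-lattice of rank $\varphi(d_i)$ with discriminant module $\kappa_i\oplus\kappa_{i+1}$, given by Lemma \ref{rank one} (i);
\item the lattice of Lemma \ref{K} for $d_j$ and $\kappa_j$, of signature $(a,\,b-\sum_{0<i<j}\varphi(d_i))$.
\end{itemize}
Each block occurs twice in the discriminant form of their sum. Cancelling the blocks gives an even unimodular lattice with an isometry as in (P 1$'$).

(i) By (ii), we may assume that $a>0$, so that $b\geqslant5$. If $m=12$, then $\nu(m)=\nu'(m)=4$, and (P 1$'$) holds. Otherwise $\varphi(m)\geqslant8$. Choose a prime $p\equiv-1\pmod m$ and a block $\kappa\simeq\F_{p^2}$ belonging to $m$. By Theorem \ref{Nikulin} (ii) and (iv), there is an even lattice of signature $(1,5)$ with an isometry for which the discriminant module is $\kappa$. The characteristic polynomial of this isometry has degree $6$, so it is prime to $\Phi_m$. Glue this lattice to the one of Lemma \ref{T}, and add an even unimodular lattice of signature $(a-1,b-5)$ with the identity.
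\end{proof}

\section{The case $n_X>1$ -- necessary conditions}\label{necessary}

\begin{prop}\label{only}
If $n_X>1$, then $(m_X,n_X,\tau_X)$ is in Table \ref{main}.
\end{prop}

The proof takes up this section. We drop the index $X$ from the notation, and set $\rho=22-\tau$, $\Delta=\Delta(T)$ and $\ell=\ell(T)$. Let $g$ be a generator of $W_X$. Then $T$ is a module of rank $r=\tau/\varphi(w)$ over $\cO=\Z[g]\simeq\Z[\zeta_w]$.

Suppose first that $\Delta=0$. Then $m=n=w$ and $\tau\equiv4\pmod8$. By Lemma \ref{spinor} (iii), $r$ is even if $w$ is ramified. This leaves the following values, which are in the table:
\begin{equation}\label{unimodular}
\begin{gathered}
w\in\{2,4,6,12\},\ \tau\in\{4,12,20\};\\
w\in\{14,18,28,36,42\},\ \tau=12;\qquad w\in\{22,44,66\},\ \tau=20.
\end{gathered}
\end{equation}

From now on $\Delta\neq0$. The element $1-\zeta_n$ kills $\Delta$, so it is not a unit. Hence $n$ is a power of a prime $p$, and $T$ and $S$ are $p$-elementary.

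Write $w=p^kd$ with $d$ prime to $p$, and set $\varpi=1-g^d$. Then $\varpi\cO$ is the product of the primes above $p$. Let $e\geqslant1$ be minimal such that $\varpi^e\Delta=0$; it is at most the length of the $\cO$-module $\Delta$. For $i<k$, the elements $1-\zeta_{p^{k-i}}$ and $\varpi^{p^i}$ generate the same ideal. Therefore
\begin{equation}\label{n}
n=p^{k-i},\quad\text{where $i\geqslant 0$ is minimal such that }p^i\geqslant e.
\end{equation}

\begin{lemma}\label{bounds}
{\rm (i)} We have $\ell\leqslant\rho$ and $(p-1)\ell\leqslant\tau$.

{\rm (ii)} If $p=2$, and if $d>1$ or $4$ divides $n$, then $\delta=0$.

{\rm (iii)} Suppose that $\ell=\rho$, and that $p$ is odd or $\delta=0$. Then $S(1/p)$ is even and unimodular. In particular $\tau\neq16$.
\end{lemma}

\begin{proof}
(i) The group $\Delta$ is a quotient of $S^\sharp$, and of $T^\sharp/(1-\zeta_p)T^\sharp$.

(ii) If $d>1$, then $1-g$ is bijective on $\Delta$, and we apply \eqref{qb}. If $4$ divides $n$, let $h\in N_X$ satisfy $h^2=-1$. For $y\in T^\sharp$ we have $(y,hy)=0$, so $(y,y)=(y,y-hy)\in\Z$.

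(iii) This follows from $S^\sharp=p^{-1}S$. There is no even unimodular lattice of signature $(1,5)$.
\end{proof}

\subsection*{The case $d\geqslant3$}
Let $f$ be the order of $p$ modulo $d$, and let $\lambda$ be the length of $\Delta$, so that $\ell=f\lambda$. Call the pair $(w,p)$ \emph{inert} if $-1$ is a power of $p$ modulo $d$. If it is inert, then $f$ is even and $s(\Delta)=\lambda$. If not, then $s(\Delta)=0$ and $\lambda$ is even. In both cases $\ell$ is even, and Lemma \ref{Gauss} gives
\[
\tau\equiv4+4\lambda\pmod8 .
\]
We go through the five values of $\tau$, using that $\varphi(w)$ divides $\tau$.

\smallskip\noindent
$\bullet$ $\tau=20$. Here $\lambda$ is even and $f\lambda\leqslant2$, so $p\equiv1\pmod d$. This does not happen for $w\in\{6,10,12,22,44,50,66\}$.

\smallskip\noindent
$\bullet$ $\tau=16$. Here $\lambda$ is odd, so the pair is inert, and $f\lambda\leqslant4$ by Lemma \ref{bounds}. Hence $\lambda=e=1$ and $n=p^k$. We have $w\in\{6,10,12,20,24,30,34,40,48,60\}$, and the inert pairs with $f\leqslant4$ are
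\begin{equation}\label{inert}
\begin{gathered}
(6,2),\ (10,2),\ (12,2),\ (12,3),\ (20,2),\ (24,2),\ (30,3),\ (30,5),\\
(40,2),\ (48,2).
\end{gathered}
\end{equation}

\smallskip\noindent
$\bullet$ $\tau=8$. Again $\lambda$ is odd, and the inert pairs are those in the first line of \eqref{inert}. Suppose that $n\neq p^k$. Then $k\geqslant2$ and $e\geqslant2$. Since $f\lambda\leqslant8$, we get $\lambda=3$ and $f=2$, so the pair is $(12,2)$ or $(24,2)$. In the first case $n=2$. In the second, $r=1$ and $\varpi\cO$ is prime, so $e=3$ and again $n=2$.

\smallskip\noindent
$\bullet$ $\tau=12$. Here $\lambda$ is even and $f\lambda\leqslant10$, so $f\leqslant 5$. The value $w=10$ is excluded, since $\det(T)=2^\ell$ would be $5$ times a square by Lemma \ref{spinor} (i). For $w\in\{6,12,14,18,26,28,36,42\}$, the pairs with $f\leqslant5$ are
\[
(6,2),\ (12,2),\ (12,3),\ (14,2),\ (42,7),\ (28,2),\ (28,7),\ (36,3).
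\]
For the first five, the table contains every divisor $n>1$ of $p^k$. For $(28,2)$ we have $f=3$ and $\lambda=2$, and the two composition factors are not isomorphic. So $e=1$ and $n=4$. For the last two pairs, $r=1$ and $\varpi\cO$ is prime, so $e=\lambda\geqslant2$. By \eqref{n}, this excludes $(28,7)$ and gives $n=3$ for $(36,3)$.

\smallskip\noindent
$\bullet$ $\tau=4$. Here $\lambda$ is even and $w\in\{6,10,12\}$, so $f\geqslant2$. Hence $\ell=4$, $f=2$ and $p=2$. Thus $w=6$ or $12$, and $\Delta\simeq T/2T$, which gives $n=2$.

\smallskip
If $p$ is odd, then $\tau=8,12$ or $16$, and $\ell$ is at most $4,6$ or $4$ respectively. So Proposition \ref{lifting} (i) applies in all the cases above, and $m=w$. The resulting triples are in the table.

\subsection*{The case $d=2$}
Here $p$ is odd and $w=2p^k$. By Lemma \ref{spinor} (i), we have $\ell\equiv r\pmod2$. If $\tau\leqslant18$, then $M_X$ contains $g^2$ by Proposition \ref{lifting} (ii). In that case $m=w$ if $-1\in G(S)$, and $m=w/2$ otherwise.

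\smallskip\noindent
$\bullet$ $\tau\leqslant16$. We claim that $m=w$. This is clear if $\ell\leqslant\rho-2$. Otherwise Lemma \ref{bounds} (i) gives $w=6$ and $\tau=14$ or $16$. If $\tau=16$, then $\ell=6$ by parity, contradicting Lemma \ref{bounds} (iii). If $\tau=14$, then $\ell=7$ and $\rho=8$, and the claim follows from Proposition \ref{lifting} (iv). Finally, either $k=1$ and $n=p$, or $w=18$ and $n\in\{3,9\}$.

\smallskip\noindent
$\bullet$ $\tau=18$. We have $w\in\{6,14,18,38,54\}$, and $\ell=1$ or $3$. If $\ell=1$, then $(m,n)=(w,w/2)$. If $\ell=3$, then $m=w/2$ by Proposition \ref{lifting} (iv), and there are two possibilities. If $e=1$, then $r\geqslant3$, and $m=n\in\{3,7,9\}$. If $e=2$ or $3$, then $n=p^{k-1}$, and $(m,n)=(9,3)$ or $(27,9)$.

\smallskip\noindent
$\bullet$ $\tau=20$. If $w=6$ or $22$, then $\ell=2$ and $S\simeq U(p)$. So $m=n=p$ by Proposition \ref{lifting} (iii). If $w=10$ or $50$, then $\ell=1$ and $n=w/2$. In this case $S$ is the unique even binary lattice of determinant $-5$. It contains a vector $v$ of square $2$, and $-\sigma_v$ induces the generator $-1$ of $\OO(\Delta)$. Hence $m=w$.

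\subsection*{The case $d=1$}
Here $w=2^k$, and $m=w$ by Proposition \ref{lifting} (i). The triple $(2,2,2)$ does not occur: we would have $T\simeq\langle2\rangle^2$, which has a Hodge isometry of order $4$.

Let $w\geqslant4$. By Lemma \ref{spinor} (i), $\ell$ is even and $\theta(g)=2^r$. The table contains all triples $(w,n,\tau)$ with $1<n\mid w$ and $\varphi(w)\mid\tau$, except for the following ones, which we exclude.

\smallskip\noindent
$\bullet$ \emph{$n=w$ and $r$ is odd.} Then $g$ extends by the identity to an isometry of $\Lambda$ of spinor norm $2^r$. This contradicts Lemma \ref{spinor} (ii).

\smallskip\noindent
$\bullet$ $(4,2,20)$. Here $\ell=2$, so $S$ is $\langle2\rangle\oplus\langle-2\rangle$ or $U(2)$, and $g$ acts non-trivially on $\Delta$. For the first lattice, $\OO(\Delta)$ is trivial. For the second, its only non-trivial element is induced by the reflection in a vector of square $-4$. Gluing this reflection to $g$ gives an isometry of $\Lambda$ of spinor norm $2^{11}$, which is again impossible.

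\smallskip\noindent
$\bullet$ $(8,2,20)$, $(32,2,16)$ and $(32,4,16)$. By \eqref{n}, $e$ is at least $3$, $9$ and $5$ respectively. By Lemma \ref{bounds}, $\ell$ is at most $2$, $6$ and $4$. This contradicts $e\leqslant\ell$.

\smallskip\noindent
$\bullet$ $(16,2,16)$ and $(16,4,16)$. In the first case $e\geqslant5$ and $\ell\leqslant6$. In the second, $e\geqslant3$ and $\ell\leqslant4$. Since $r=2$, we have $\Delta\simeq\cO/\varpi^e\oplus\cO/\varpi^{e'}$ with $e'=\ell-e\leqslant1<e$. The form on $T_2$ is the trace of a hermitian form over $\Z_2[\zeta_{16}]$. Its Jordan decomposition \cite{J} gives a $g$-stable orthogonal summand $T'$ of $\Z_2$-rank $8$, with $\Delta(T')\simeq\cO/\varpi^{e'}$. By Lemma \ref{spinor} (i), $e'$ is even. So $T'$ is even and unimodular, which contradicts Lemma \ref{spinor} (iii), as $\Phi_{16}(1)=2$.

\smallskip
This proves Proposition \ref{only}.\qed

\section{The case $n_X>1$ -- constructions}\label{constructions}

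\begin{prop}\label{all}
Every triple of Table \ref{main} occurs.
\end{prop}

\begin{proof}
We construct $\Phi_w$-lattices $T$ of signature $(2,\tau-2)$, embed them in $\Lambda$, and apply Lemma \ref{period}. A primitive embedding exists if $\ell(T)<22-\tau$, by Theorem \ref{Nikulin} (i) and (ii). If $\Delta(T)\neq 0$, then $n$ is given by \eqref{n}, and $m$ was computed in \S\ref{necessary}.

Given $w=p^kd$, we denote by $I_e$ and $J_e$ lattices as in Lemma \ref{rank one} with discriminant module $\cO/\varpi^e$, of signature $(2,\varphi(w)-2)$ and $(0,\varphi(w))$ respectively. In the cases used below, they have $\ell=e\varphi(d)$. The lattice $J_0$ exists for $w=20,24,30$. Taking powers of the isometry, we see that the negative definite lattice $E_8$ is a $\Phi_w$-lattice for $w=4,8,12,20,24,30$.

\smallskip
\emph{Unimodular lattices.} Take $I_0\oplus E_8^i$ with $i=0,1,2$ for $w=12$, and $I_0$ for $w=28,36,42,44,66$. With Corollary \ref{restriction}, this gives all the triples coming from \eqref{unimodular}.

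\smallskip
\emph{The triples $(2,2,\tau)$.} Take $T=\langle2\rangle^2\oplus\langle-2\rangle^{\tau-2}$ if $3\leqslant\tau\leqslant11$, and $S=\langle2\rangle\oplus\langle-2\rangle^{21-\tau}$ if $\tau\geqslant12$. These lattices embed by Theorem \ref{Nikulin} (iii).

\smallskip
\emph{The case $w=2p^k$ with $p$ odd.} The lattice $I_1\oplus J_1^{r-1}$ has discriminant group $\F_p^r$, on which $g$ acts by $-1$. A quadratic form of dimension at least $3$ over $\F_p$ is isotropic. Passing to overlattices, we therefore obtain $\Phi_w$-lattices with $e=1$ and with any $\ell\equiv r\pmod2$ such that $1\leqslant\ell\leqslant r$.

Take first $\ell\leqslant2$. If $\tau=20$ and $\ell=2$, then $\gamma(\Delta)=1$, so $\Delta$ is a hyperbolic plane over $\F_p$, and $T$ embeds with complement $U(p)$. This gives $(3,3,20)$ and $(11,11,20)$. In the other cases $\ell<22-\tau$, and we obtain all the triples $(2p^k,p^k,\tau)$ of the table.

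Taking $\ell=3$ and $\tau=18$ gives $(3,3,18)$, $(7,7,18)$ and $(9,9,18)$. For $w=54$, the lattice $I_3$ gives $(27,9,18)$. For $w=18$, the lattices $I_3$ and $I_3\oplus J_1$ give $(18,3,6)$ and $(18,3,12)$. The sum of $J_3$ and of the unimodular $\Phi_{18}$-lattice of signature $(2,10)$ found above gives $(9,3,18)$.

\smallskip
\emph{The other cases.} In the following list $w=m$, and $p$ is the prime dividing $n$.
{\small
\[
\begin{array}{l|l|l}
(m,n)&\tau&T\\ \hline
(12,3),\ (12,4)&8,\ 12,\ 16&I_0\oplus J_1,\quad I_0\oplus J_1^2,\quad I_0\oplus J_1\oplus E_8\\
(12,2)&4,\ 8,\ 12&I_2,\quad I_2\oplus J_1,\quad I_2\oplus E_8\\
(20,4),\ (24,8),\ (30,3),\ (30,5)&8,\ 16&I_1,\quad I_1\oplus E_8\\
(24,2)&8&I_3\\
(28,4),\ (42,7)&12&I_1\\
(36,3)&12&I_2\\
(40,8),\ (48,16)&16&I_1\\ \hline
(4,2)&2,\ 10,\ 18&I_2\oplus E_8^i\\
(4,2)&6,\ 14&I_2\oplus J_2^2\oplus E_8^i\\
(8,4)&4,\ 12,\ 20&I_2\oplus E_8^i\\
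(8,4)&8,\ 16&I_2\oplus J_2\oplus E_8^i\\
(8,2)&4,\ 12&I_4\oplus E_8^i\\
(8,2)&8,\ 16&I_4\oplus J_2\oplus E_8^i\\
(16,8),\ (16,4),\ (16,2)&8&I_2,\ I_4,\ I_6\text{ respectively}\\
(32,16),\ (32,8)&16&I_2,\ I_4\text{ respectively}
\end{array}
\]
}
In the upper part, $s(\cO/\varpi^e)=0$ for $w=28$ and $42$, and $s(\cO/\varpi^e)=e$ otherwise. So the summands exist by Lemma \ref{rank one} (i). In the lower part they exist by Lemma \ref{rank one} (iii).

All these lattices have $\ell\leqslant20-\tau$, with two exceptions, for which we use Theorem \ref{Nikulin} (v). For $(8,4,20)$ we have $\ell=2$ and $\ind(T)=-16$, and $\delta=0$ by the proof of Lemma \ref{bounds} (ii). So $T$ embeds with complement $U(2)$. For $(8,2,16)$, the lattice $I_4(1/2)$ is unimodular, and it is odd by Lemma \ref{spinor} (iii). Hence $\delta=1$. As $\ell=6$ and $\ind(T)=-12$, the lattice $T$ embeds with complement $\langle2\rangle\oplus\langle-2\rangle^5$.

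The triples still missing follow from Corollary \ref{restriction}, which keeps $\tau$ fixed. We obtain $(4,2)$ from $(8,2)$, and $(4,4)$ from $(8,4)$. We obtain $(6,2)$ from $(12,2)$ and $(12,4)$. We obtain $(10,2)$, $(14,2)$ and $(8,8)$ from $(20,4)$, $(28,4)$ and $(24,8)$. Finally, $(16,8)$ and $(16,16)$ with $\tau=16$ come from $(32,8)$ and $(32,16)$.
\end{proof}

\begin{coro}\label{base}
Let $w\geqslant4$ be even, and let $\tau\leqslant18$ be a positive multiple of $\varphi(w)$. Then there is a $\Phi_w$-lattice of signature $(2,\tau-2)$ with $\ell\leqslant20-\tau$.
\end{coro}

\begin{proof}
For $w\neq60$, such a lattice was constructed above, up to replacing the isometry by a power. For $w=60$, apply Lemma \ref{rank one} (i) to a prime ideal above $59$; then $s=1$ and $\ell=2$.
\end{proof}

\section{The case $n_X=1$}\label{n=1}

\begin{prop}\label{only 1}
If $n_X=1$, then $(m_X,\tau_X)$ is as in Theorem {\rm 1 (i)}.
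\end{prop}

\begin{proof}
If $\tau\leqslant10$, then $\ell(S)\leqslant\tau\leqslant\rho-2$. So $m=w$ is even, by Proposition \ref{lifting} (i).

Since $n=1$, the group $M_X$ embeds in $G(S)$. If $\tau=21$, then $G(S)$ is trivial. Suppose that $\tau=20$ and that $m$ does not divide $50$. Then $m\in\{3,4,6,8,11,12,22,33,44,66\}$. In each case $C(1)C(-1)$ is a square, where $C=\Phi_m^{20/\varphi(m)}$. By Lemma \ref{spinor} (i), $-\det(S)=\det(T)$ is a square, so the binary lattice $S$ is isotropic. The group $\OO^+(S)$ acts faithfully on the two primitive isotropic vectors in the closure of one component of the positive cone. Hence $m\leqslant2$, a contradiction.
\end{proof}

For the converse, we modify lattices at an auxiliary prime. Let $w\geqslant4$, let $(T_0,g)$ be a $\Phi_w$-lattice of rank $\tau$, and let $p\equiv1\pmod w$ be a prime not dividing $\det(T_0)$. Then $T_0\otimes\Z_p$ is the direct sum of the eigenspaces of $g$, which are totally isotropic and dual in pairs. So it has a basis of eigenvectors $x_i,y_i$, for $1\leqslant i\leqslant\tau/2$, spanning mutually orthogonal hyperbolic planes.

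For $1\leqslant j\leqslant\tau/2$, let $T^{(j)}\subset T_0$ be the sublattice of index $p^j$ obtained by replacing $x_1,\dots,x_j$ by $px_1,\dots,px_j$. It is a $\Phi_w$-lattice, and
\[
\Delta(T^{(j)})=\Delta(T_0)\oplus\Delta(U(p))^j .
\]
The eigenvalues of $g$ on the second summand have order $w$. Hence no non-trivial power of $g$ acts trivially on $\Delta(T^{(j)})$, and the surfaces obtained from $T^{(j)}$ by Lemma \ref{period} have $n_X=1$.

\begin{prop}\label{all 1}
Every triple $(m,1,\tau)$ of Theorem {\rm 1 (i)} occurs.
\end{prop}

\begin{proof}
\emph{The case $m\leqslant2$.} We apply Theorem \ref{Nikulin} (iii), and Lemma \ref{period} with $w=2$. For $m=1$ and $11\leqslant\tau\leqslant21$, take $S=\langle6\rangle\oplus\langle-6\rangle^{21-\tau}$. Then $-1\notin G(S)$, by Proposition \ref{lifting} (iii).

For $m=2$ and $11\leqslant\tau\leqslant20$, take $S=\langle2\rangle\oplus\langle-4\rangle^{21-\tau}$. It has a vector of square $2$, so $-1\in G(S)$. For $m=2$ and $\tau\leqslant10$, take $T=\langle2\rangle\oplus\langle4\rangle\oplus\langle-2\rangle^{\tau-2}$, and use Proposition \ref{lifting} (i). (If $\tau=2$, then a surface with $T_X=T$ has $W_X={\rm SO}(T)=\{\pm1\}$.) These lattices are not $2$-elementary, so $n=1$.

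\smallskip
\emph{The case of even $m\geqslant4$, with $\tau\leqslant18$.} Let $T_0$ be given by Corollary \ref{base} with $w=m$. Then $\ell(T^{(1)})=\max(\ell(T_0),2)\leqslant20-\tau$. So $T^{(1)}$ embeds in $\Lambda$, and $m_X=w$ by Proposition \ref{lifting} (i).

\smallskip
\emph{The case of odd $m\geqslant3$, with $12\leqslant\tau\leqslant18$.} Let $T_0$ be given by Corollary \ref{base} with $w=2m$. Embed it in $\Lambda$, with complement $S_0$ of rank $\rho=22-\tau$; note that $4\leqslant\rho\leqslant\tau$. Since $m$ is odd, we can choose the auxiliary prime with $p\equiv3\pmod4$. Set $T=T^{(\rho/2)}$.

The lattices $\Lambda\otimes\Z_p$ and $T_0\otimes\Z_p$ are sums of hyperbolic planes, hence so is $S_0\otimes\Z_p$. Let $S\subset S_0$ be a sublattice of index $p^{\rho/2}$ with $S_p\simeq U(p)^{\rho/2}\otimes\Z_p$. The isomorphism $\Delta(S_0)\simeq-\Delta(T_0)$ extends to $\Delta(S)\simeq-\Delta(T)$. So $T$ embeds in $\Lambda$ with complement $S$.

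Let $\alpha$ be the action of $g$ on $\Delta(S)$. Its prime-to-$p$ part is induced by an isometry of $S_0$, by Theorem \ref{Nikulin} (iv). Thus $\alpha$ lifts locally at all primes other than $p$. Proposition \ref{lifting} (ii) now gives $\alpha^2\in G(S)$, and Proposition \ref{lifting} (iii) gives $-1\notin G(S)$. Hence $M_X=\langle g^2\rangle$, which has order $m$.

\smallskip
\emph{The case $\tau=20$.} By Corollary \ref{restriction}, it suffices to realize $m=25$ and $m=50$ with $w=50$. Let $T_0$ be the $\Phi_{50}$-lattice $I_1$ of determinant $5$; then $g$ acts on $\Delta(T_0)$ by $-1$. The complement of $T_0$ in $\Lambda$ is the ring of integers of $\Q(\sqrt5)$, with the form $(y,y)=2{\rm N}(y)$.

Let $p$ be $101$ or $3001$, and let $S$ be a prime ideal of this ring above $p$. Since $p$ splits, we have $S_p\simeq U(p)\otimes\Z_p$. So $T^{(1)}$ embeds in $\Lambda$ with complement $S$. The isometry $g$ acts on the two isotropic lines of $\Delta(S_p)$ by $\xi$ and $\xi^{-1}$, where $\xi\in\F_p^\times$ has order $50$.

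The isometries of $S$ of determinant $-1$ exchange these two lines. The elements of $\OO^+(S)$ of determinant $1$ are the powers of $u=\eta^2$, where $\eta=(1+\sqrt5)/2$. The element $u$ acts on $\Delta(S_5)$ by $-1$. It acts on the two lines by $\overline u$ and $\overline u^{-1}$, where $\overline u\in\F_p^\times$ is its residue class. From the Lucas and Fibonacci numbers of index $5$ and $25$, we get
\begin{gather*}
u^5-1=11\,\eta^5,\qquad u^{25}-1=11\cdot101\cdot151\,\eta^{25},\\
u^5+1=5\sqrt5\,\eta^5,\qquad u^{25}+1=25\cdot3001\sqrt5\,\eta^{25}.
\end{gather*}
So $\overline u$ has order $25$ if $p=101$, and order $50$ if $p=3001$.

If $p=3001$, then $\xi=\overline u^j$ with $j$ odd. Hence $u^j$ and $g$ agree on $\Delta(S)$, and $m_X=50$. If $p=101$, then $\xi^2=\overline u^j$ for some $j$, which we can choose even. Hence $u^j$ and $g^2$ agree on $\Delta(S)$. On the other hand, $-1$ is not a power of $\overline u$, so $-1\notin G(S)$. Therefore $m_X=25$.
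\end{proof}

\section{The values of $m_X$ and $n_X$}\label{end}

\begin{proof}[Proof of Theorem 1]
Combine Propositions \ref{only}, \ref{all}, \ref{only 1} and \ref{all 1}.
\end{proof}

\begin{proof}[Proof of Corollary 1]
We have to decide whether $(m,n,\tau)$ occurs for some $n$, where $\tau=\deg(C)$. All the triples of Theorem 1 with $m$ odd have $\tau\geqslant11$, and none has $m=33$. So the condition is necessary. Conversely, if $\tau\leqslant18$ or if $m$ divides $50$, we can take $n=1$. For $\tau=20$, we can take $n=m$ if $m\in\{3,4,6,11,12,22,44,66\}$, and $n=4$ if $m=8$.
\end{proof}

\begin{proof}[Proof of Corollary 2]
There are $41$ integers $m$ with $\varphi(m)\leqslant20$. Theorem 1 (i) provides a value of $\tau$ for each of them, except for $11$, $33$, $44$ and $66$. Among these four, only $33$ is missing from Table \ref{main}. The table contains $55$ pairs $(m,n)$.
\end{proof}

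\begin{remark}
Our results differ from earlier statements in three places.

(i) The list of pairs $(n_X,\tau_X/\varphi(n_X))$ in \cite{B}, Corollary 13.11, should also contain $(9,2)$ and $(12,5)$. Both satisfy the criterion of \cite{B}, Proposition 2.

(ii) The last proposition of \cite{B}, \S 6, asserts (P 1$'$) in large rank. By Theorem 2, this is true if $\min(a,b)\geqslant2$. It can fail otherwise, because $\nu(60)=\infty$.

(iii) It is recalled in \cite{GS} that a $K3$ surface with a non-symplectic automorphism of order $3$ has one of order $6$. The surfaces with triple $(3,3,18)$ or $(3,3,20)$ are exceptions to this.
\end{remark}

\end{document}
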